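\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{remark}[1][Remarks]{\begin{trivlist}
   \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Lattice orbits on the boundary]{A short proof of equidistribution of lattice orbits on the boundary of $\SL(n,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik proved that the orbits of a lattice in $\SL(n,\R)$, ordered by the matrix norm, are
equidistributed in every compact homogeneous space of algebraic origin. We give a short
self-contained proof of this theorem and of the accompanying ergodic theorem for the Borel subgroup.
The main observation is that a large ball in the Borel subgroup is, up to a negligible error,
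a translate of one fixed set by a diagonal matrix. The only dynamical input is mixing of a single flow,
whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$, let $G=\SL(n,\R)$, and let $\Gamma\subset G$ be a discrete subgroup of finite covolume.
Fix a real algebraic subgroup $H\subseteq G$ with $G/H$ compact and a closed subgroup $S\subseteq G$
containing the identity component $H^o$. We are concerned with the orbits of $\Gamma$ in $X=G/S$.
Projective spaces, Grassmannians and the Furstenberg boundary of $G$ are all of this form.
The group $K=\mathrm{SO}(n)$ is transitive on $X$ (Lemma \ref{l_fixed}), and we write $m$ for the
$K$-invariant probability measure on $X$.

We order the elements of $G$ by the norm $\|g\|=\big(\sum_{i,j}g_{ij}^2\big)^{1/2}$.
For $\Omega\subseteq X$ and $x_0\in X$, set
$$
N_T(\Omega,x_0)=|\{\gamma\in\Gamma:\ \|\gamma\|<T,\ \gamma x_0\in\Omega\}|.
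$$
Our purpose is to give a simple proof of the following theorem of Gorodnik \cite{go}.

\begin{thm}\label{th_count}
For every $x_0\in X$ and every Borel set $\Omega\subseteq X$ with $m(\partial\Omega)=0$,
$$
\lim_{T\to\infty}\frac{N_T(\Omega,x_0)}{T^{n(n-1)}}=\frac{\gamma_n}{\bar\mu(\GG)}\,m(\Omega).
$$
Here $\bar\mu$ is the invariant measure on $\GG$ normalized by \eqref{eq_haar}, and $\gamma_n$ is
the constant \eqref{eq_gamma}.
\end{thm}

Let $B^o\subset G$ be the group of upper triangular matrices with positive diagonal entries, let
$\varrho$ be a right Haar measure on $B^o$, and put $B^o_T=\{b\in B^o:\|b\|<T\}$.
Let $\nu$ be the $G$-invariant probability measure on $\GG$.
As in \cite{go}, we derive Theorem \ref{th_count} from an ergodic theorem, which is the second main
result of that paper.

\begin{thm}\label{th_ergodic}
For every $f\in C_c(\GG)$ and every $y\in\GG$,
$$
\lim_{T\to\infty}\frac{1}{\varrho(B^o_T)}\int_{B^o_T}f(yb^{-1})\,d\varrho(b)=\int_{\GG}f\,d\nu.
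$$
\end{thm}

The proof rests on one observation. Left multiplication by
$$
a_T=\diag(T,\ldots,T,T^{1-n})
$$
acts as a dilation on the first $n-1$ rows of $b\in B^o$, and these rows are coordinates on $B^o$.
Consequently the sets $a_T^{-1}B^o_T$ increase to a \emph{fixed} set $D$ of finite measure.
Theorem \ref{th_ergodic} thus concerns the translates of $yD^{-1}$ by the single flow $a_T^{-1}$,
and these equidistribute by mixing. The constant $\gamma_n$ is the measure of $D$.

\begin{remark}[Remarks.]
\hspace{1cm}

\begin{enumerate}
\item[1.] The proof in \cite{go} uses the classification of invariant measures for a horospherical
group, nondivergence and linearization of polynomial trajectories, estimates in finite-dimensional
representations, and the volume asymptotics of \cite{drs}. None of these is needed here.
Beyond basic measure theory, Hilbert space theory and Lie theory, we quote only the formula for Haar measure
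in Iwasawa coordinates and Chevalley's theorem on stabilizers of lines.

\item[2.] For Riemannian balls, analogues of Theorem \ref{th_count} were obtained by Gorodnik and Oh
\cite{goh}, using Ratner's theory, and by Gorodnik and Maucourant \cite{gm}, using mixing,
volume estimates in Cartan coordinates, and proximality. For $n=2$ Riemannian balls are norm balls.
For $n\ge 3$ the proximality on which \cite{gm} is based fails for norm balls (see Section \ref{sec_ex}).

\item[3.] The work closest in spirit to ours is that of Maucourant \cite{mau}, who found the limiting
distribution of the rescaled matrices $\gamma/T$ for lattices in semisimple linear groups. He combines
the Howe--Moore theorem with an asymptotic analysis of Haar measure.
Rescaling inside $B^o$ instead makes such an analysis unnecessary, since $\varrho$ is exactly homogeneous.
It also keeps the limiting object inside $G$, where it acts on all of $X$.
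Gorodnik and Nevo \cite{gn} obtained error terms on projective space for almost every $x_0$.

\item[4.] Our contribution is the reduction of Theorem \ref{th_ergodic} to a single flow by
Lemma \ref{l_scale}. The other ingredients are known. The unfolding argument of Section \ref{sec_th1}
comes from \cite{drs,em}, and was adapted to dense orbits in \cite{go,gw}.
The thickening argument of Section \ref{sec_th2} goes back to Margulis's thesis \cite{mar}; see also
\cite{em,km}. Lemma \ref{l_mix} is a case of Moore's theorem \cite{mo}, and we follow the proof in
\cite[\S 3]{ci}, where the idea is credited to D.~Witte Morris. Renormalizing a large region by a diagonal
matrix is familiar from other counting problems, for instance \cite{emm,ko}.
\end{enumerate}
\end{remark}

Section \ref{sec_ex} contains two illustrations, which are not used in the proofs.
In Section \ref{sec_ba} we fix the measures and prove the rescaling lemma, and in Section \ref{sec_th1}
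we pass from Theorem \ref{th_ergodic} to Theorem \ref{th_count}.
Mixing is proved in Section \ref{sec_mix}, and Theorem \ref{th_ergodic} in Section \ref{sec_th2}.

\section{Examples}\label{sec_ex}

\begin{enumerate}
\item[1.] Let $n=2$. In the coordinates
$b=\left(\begin{smallmatrix}x&t\\0&1/x\end{smallmatrix}\right)$, $x>0$, we have $d\varrho=dx\,dt$ and
$$
a_T^{-1}B^o_T=\{x^2+t^2+T^{-4}x^{-2}<1\}.
$$
These sets fill out a half of the unit disc. Its area is $\gamma_2=\pi/2$.

\item[2.] Let $n\ge 3$ and $X=\mathbb{P}^{n-1}$. For $g=kb\in KB^o$, the angle between the lines
$\R ge_1$ and $\R ge_2$ exceeds $\pi/4$ exactly when $b$ lies in $E=\{|b_{12}|<b_{22}\}$.
Since $a_TE=E$, Lemma \ref{l_scale} shows that the proportion of such $g$ in $\{\|g\|<T\}$ tends to
$\varrho(D\cap E)/\varrho(D)>0$. So, in contrast with \cite[Theorem 2]{gm}, a typical element of a
large norm ball need not bring two given points close together.
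\end{enumerate}

\section{Basic facts}\label{sec_ba}

Put $d=n(n-1)$. We use the entries $b_{ij}$, $1\le i<n$, $i\le j\le n$, as coordinates on $B^o$,
and normalize the right Haar measure by
\begin{equation}\label{eq_rho}
d\varrho(b)=\prod_{i<n}b_{ii}^{\,n-i-1}\,db_{ii}\ \prod_{i<j}db_{ij}.
\end{equation}
The substitution $b_{ii}=e^{s_i}$, $b_{ij}=e^{s_i}t_{ij}$ turns \eqref{eq_rho} into the usual expression
$\prod_{i<n}e^{2(n-i)s_i}ds_i\prod_{i<j}dt_{ij}$, so this is the normalization of \cite{go}.
Let $dk$ be the Haar probability measure on $K$. The Iwasawa decomposition $G=KB^o$ gives a Haar measure
$\mu$ on the unimodular group $G$, and hence a finite invariant measure $\bar\mu$ on $\GG$, such that
\begin{equation}\label{eq_haar}
\int_G\Phi\,d\mu=\int_K\int_{B^o}\Phi(kb)\,d\varrho(b)\,dk
=\int_{\GG}\sum_{\gamma\in\Gamma}\Phi(\gamma g)\,d\bar\mu(\Gamma g)
\end{equation}
for all Borel functions $\Phi\ge 0$. Thus $\nu=\bar\mu/\bar\mu(\GG)$.

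Let $|b|$ be the Euclidean norm of the first $n-1$ rows of $b$, and define
$$
D=\{b\in B^o:\ |b|<1\},\qquad D_T=\{b\in B^o:\ |b|^2+T^{-2n}b_{nn}^2<1\}.
$$

\begin{lem}\label{l_scale}
Left multiplication by $a_T$ multiplies the measure $\varrho$ of every set by $T^d$, and $B^o_T=a_TD_T$.
As $T\to\infty$, the sets $D_T$ increase to $D$, and $T^{-d}\varrho(B^o_T)$ increases to
\begin{equation}\label{eq_gamma}
\varrho(D)=\gamma_n:=\frac{\pi^{d/4}}{2^{n-1}\,\mathsf{\Gamma}(1+d/2)}
\prod_{i=1}^{n-1}\mathsf{\Gamma}\Big(\frac{n-i}{2}\Big),
\end{equation}
where $\mathsf{\Gamma}$ is Euler's gamma function.
\end{lem}

\begin{proof}
The map $b\mapsto a_Tb$ multiplies each coordinate by $T$. The $i$-th row contributes degree
$(n-i-1)+(n-i+1)=2(n-i)$ to \eqref{eq_rho}, so the total degree is $d$.
The identity $\|a_Tb\|^2=T^2(|b|^2+T^{-2n}b_{nn}^2)$ gives $B^o_T=a_TD_T$, and clearly $D_T$ increases to $D$.
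Finally, $\varrho(\{|b|^2<t\})=t^{d/2}\varrho(D)$ by homogeneity, so
$$
\int_{B^o}e^{-|b|^2}d\varrho(b)=\int_0^\infty t^{d/2}\varrho(D)\,e^{-t}dt=\mathsf{\Gamma}(1+d/2)\,\varrho(D).
$$
By \eqref{eq_rho}, the left side equals $\pi^{d/4}\prod_{i<n}\frac12\mathsf{\Gamma}(\frac{n-i}{2})$.
\end{proof}

The hypothesis on $X$ enters only through the next lemma. It is standard, and is deduced in \cite{go}
from the structure theory of algebraic groups. We include a direct proof.
Let $E_{ij}$ denote the matrix units.

\begin{lem}\label{l_fixed}
The group $B^o$ fixes a point $o\in X$. Hence $X=Ko$, and $m$ is the image of $dk$ under $k\mapsto ko$.
\end{lem}

\begin{proof}
By Chevalley's theorem \cite[Theorem 5.1]{bo}, $H$ is the stabilizer of a line $[v]$ in a
finite-dimensional real rational representation $V$ of $G$. We may assume that $Gv$ spans $V$.
Choose a traceless matrix $Z=\diag(z_1,\ldots,z_n)$, $z_1>\cdots>z_n$, on which the weights of $V$
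take distinct values. The top eigenspace $V^+$ of $Z$ in $V$ is a weight space. It is annihilated by
each $E_{ij}$ with $i<j$, since $E_{ij}$ raises eigenvalues of $Z$ by $z_i-z_j$.
Therefore $B^o$ fixes every line in $V^+$.

Some vector $gv$ has a nonzero component $w$ in $V^+$, and then $\exp(tZ)g[v]\to[w]$ as $t\to\infty$.
The orbit $G[v]$ is compact, so $[w]=g_0[v]$ for some $g_0\in G$. The connected group $g_0^{-1}B^og_0$
thus lies in $H^o\subseteq S$, and we take $o=g_0S$.
\end{proof}

\section{Proof of Theorem \ref{th_count}}\label{sec_th1}

In this section we assume Theorem \ref{th_ergodic}. Write $x_0=k_0o$ with $k_0\in K$.
Fix a strictly positive function $\phi\in C(X)$, and define a function on $\GG$ by
$$
F_T(\Gamma g)=\sum_{\gamma\in\Gamma:\ \|g^{-1}\gamma\|<T}\phi(g^{-1}\gamma x_0).
$$
We will show that
\begin{equation}\label{eq_goal}
\lim_{T\to\infty}T^{-d}F_T(\Gamma e)=c,\qquad\hbox{where}\quad c=\frac{\gamma_n}{\bar\mu(\GG)}\int_X\phi\,dm.
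\end{equation}

Let $f\in C_c(\GG)$ be nonnegative, with $\int f\,d\bar\mu=1$. We unfold by \eqref{eq_haar} and substitute
$g^{-1}=kbk_0^{-1}$, which is legitimate because $G$ is unimodular. Since $\|g^{-1}\|=\|b\|$ and $g^{-1}x_0=ko$,
\begin{align*}
\int_{\GG}fF_T\,d\bar\mu&=\int_{\|g^{-1}\|<T}f(\Gamma g)\,\phi(g^{-1}x_0)\,d\mu(g)\\
&=\int_K\phi(ko)\int_{B^o_T}f(\Gamma k_0b^{-1}k^{-1})\,d\varrho(b)\,dk.
\end{align*}
Apply Theorem \ref{th_ergodic} to the point $\Gamma k_0$ and the function $z\mapsto f(zk^{-1})$.
By Lemma \ref{l_scale}, the inner integral divided by $T^d$ tends to $\gamma_n/\bar\mu(\GG)$ for every $k$,
and it is at most $\gamma_n\sup f$. Dominated convergence gives
\begin{equation}\label{eq_weak}
\lim_{T\to\infty}T^{-d}\int_{\GG}fF_T\,d\bar\mu=c.
\end{equation}

Now let $r>1$. As $X$ is compact and $\phi>0$, there is a neighborhood $\mathcal{O}$ of $e$ in $G$ such that
the ratios $\|g^{-1}h\|/\|h\|$ and $\phi(g^{-1}x)/\phi(x)$ lie in $[r^{-1},r]$ for all
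$g\in\mathcal{O}$, $h\in G$ and $x\in X$. Comparing the sums term by term, we get
$$
r^{-1}F_{T/r}(\Gamma g)\le F_T(\Gamma e)\le rF_{rT}(\Gamma g)\qquad\hbox{for } g\in\mathcal{O}.
$$
Choose $f$ supported in the image of $\mathcal{O}$, and integrate against $f\,d\bar\mu$.
By \eqref{eq_weak}, all limit points of $T^{-d}F_T(\Gamma e)$ lie in $[r^{-d-1}c,\,r^{d+1}c]$.
Letting $r\to1$ proves \eqref{eq_goal}.

Every real continuous function on $X$ is a difference of strictly positive ones. So \eqref{eq_goal} says that
the measures $T^{-d}\sum_{\|\gamma\|<T}\delta_{\gamma x_0}$ converge weakly to
$\gamma_n\,m/\bar\mu(\GG)$. By the portmanteau theorem, they converge on every Borel set $\Omega$ with
$m(\partial\Omega)=0$. \qed

\section{Behavior of the diagonal flow}\label{sec_mix}

For $i,j<n$ we have
\begin{equation}\label{eq_conj}
a_T^{-1}E_{in}a_T=T^{-n}E_{in},\qquad a_TE_{nj}a_T^{-1}=T^{-n}E_{nj},\qquad a_TE_{ij}a_T^{-1}=E_{ij}.
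\end{equation}

\begin{lem}\label{l_mix}
For $h\in L^1(\nu)$ and $f\in C_c(\GG)$,
$$
\lim_{T\to\infty}\int_{\GG}h(z)f(za_T^{-1})\,d\nu(z)=\int_{\GG}h\,d\nu\int_{\GG}f\,d\nu.
$$
\end{lem}

\begin{proof}
Since $f$ is bounded, we may assume that $h\in L^2(\nu)$. Let $\pi$ be the unitary representation of $G$
by right translations on the functions of mean zero in $L^2(\nu)$. It has no nonzero invariant vectors.
We must show that $\pi(a_T)\to0$ in the weak operator topology. By weak compactness, it suffices to prove that
$Q=0$ whenever $\pi(a_{T_j})\to Q$ weakly along a sequence $T_j\to\infty$.

Let $u=e+tE_{in}$ with $i<n$ and $t\in\R$. By \eqref{eq_conj}, for every vector $v$,
$$
\|\pi(u)\pi(a_T)v-\pi(a_T)v\|=\|\pi(a_T^{-1}ua_T)v-v\|\to0.
$$
Hence $\pi(u)Q=Q$. The same argument, applied to $\pi(a_{T_j}^{-1})\to Q^*$, gives $\pi(u')Q^*=Q^*$ for
$u'=e+tE_{ni}$. The operator $Q$ commutes with every $\pi(a_T^{-1})$, and therefore with $Q^*$.
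So every vector in the range of $QQ^*=Q^*Q$ is fixed by all the matrices $u$ and $u'$.
These generate $G$, because their commutators include the remaining elementary matrices.
Thus $Q^*Q=0$, and $Q=0$.
\end{proof}

\section{Proof of Theorem \ref{th_ergodic}}\label{sec_th2}

By Lemma \ref{l_scale}, for large $T$,
$$
\frac{1}{\varrho(B^o_T)}\int_{B^o_T}f(yb^{-1})\,d\varrho(b)
=\frac{1}{\varrho(D_T)}\int_{D_T}f(yb^{-1}a_T^{-1})\,d\varrho(b).
$$
Since $f$ is bounded and $\varrho(D\setminus D_T)\to0$, it is enough to prove that
$$
I_T:=\frac{1}{\varrho(D)}\int_Df(yb^{-1}a_T^{-1})\,d\varrho(b)\longrightarrow\int_{\GG}f\,d\nu.
$$

Let $L$ be the group of lower triangular unipotent matrices, with Lebesgue measure in the entries,
and let $\varepsilon>0$. By uniform continuity of $f$, there is a ball $W=\{l\in L:\|l-e\|<\delta\}$ such that
$|f(zl^{-1})-f(z)|<\varepsilon$ for all $z\in\GG$ and $l\in W$.
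By \eqref{eq_conj}, $a_TWa_T^{-1}\subseteq W$ for $T\ge1$. Since
$$
y(lb)^{-1}a_T^{-1}=\big(yb^{-1}a_T^{-1}\big)\big(a_Tla_T^{-1}\big)^{-1},
$$
it follows that
\begin{equation}\label{eq_thick}
\big|f\big(y(lb)^{-1}a_T^{-1}\big)-f(yb^{-1}a_T^{-1})\big|<\varepsilon
\qquad\hbox{for } l\in W,\ b\in B^o,\ T\ge1.
\end{equation}

The Lie algebra of $G$ is the direct sum of those of $L$ and $B^o$, so the map
$(l,b)\mapsto y(lb)^{-1}$ is a local diffeomorphism from $L\times B^o$ to $\GG$.
It therefore sends the normalized product measure on $W\times D$ to an absolutely continuous probability
measure $h\,d\nu$, which does not depend on $T$. Averaging \eqref{eq_thick} over $W\times D$, we obtain
$$
\Big|\int_{\GG}h(z)f(za_T^{-1})\,d\nu(z)-I_T\Big|\le\varepsilon\qquad\hbox{for } T\ge1.
$$
By Lemma \ref{l_mix}, the integral on the left tends to $\int f\,d\nu$. As $\varepsilon$ is arbitrary,
so does $I_T$. This proves Theorem \ref{th_ergodic}, and with it Theorem \ref{th_count}. \qed

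\end{document}
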